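# Symmetry forces normality: CR automorphisms of essential strictly pseudoconvex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgun proved that the CR automorphism group of a compact normal CR 3-manifold with infinite fundamental group is a finite extension of the Reeb circle. We extend this to all dimensions and turn normality from a hypothesis into a conclusion. On a closed, rationally essential, strictly pseudoconvex CR manifold of dimension at least five, either the automorphism group is finite, or the structure is normal and the group is a finite extension of the Reeb circle. This follows from sharp topological bounds on the rank of a torus of CR automorphisms. In dimension three we replace normality in Belgun's theorem by embeddability, on the same oriented manifolds.

## 1. Introduction

Throughout, $M$ is a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\ge3$, with fundamental group $\pi$ and CR automorphism group $\mathrm{Aut}(M)$. A *CR vector field* is an infinitesimal automorphism. It is *transverse* if it is nowhere tangent to the contact distribution, and $M$ is *normal* if it has a transverse CR vector field. Up to sign, these fields are the Reeb fields of the compatible Sasakian metrics [BGS, OV].

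### Known results

The main theorem of [B1] is the following.

**Theorem (Belgun).** *If $n=1$, $M$ is normal and $\pi$ is infinite (equivalently, $M$ is not covered by $S^3$), then $\mathrm{Aut}(M)$ is a finite extension of a circle.*

Belgun treated the spherical case in [B2]. In higher dimensions, the closest results I know are these.

- $\mathrm{Aut}(M)$ is a compact Lie group unless $M$ is the standard sphere (Schoen [Sch]).
- If $M$ is normal, the rank $r$ of a maximal torus is the dimension of the Sasaki cone, and $1\le r\le n+1$ [BGS]. If $r=n+1$, then $\pi$ is finite (Lerman [Le]). Nozawa [No] analysed the case $n=r=2$.
- A compact connected group acting effectively on a closed aspherical manifold is a torus whose fundamental group injects into the centre of $\pi$ (Conner–Raymond [CR]). Baues and Kamishima [BK1, BK2] study aspherical Sasakian and CR manifolds, notably locally homogeneous ones and those with virtually solvable $\pi$.
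- The cohomology rings of holomorphically fillable manifolds are restricted by results of Durfee–Hain, Bungart and Popescu-Pampu; see [PP].

The Sasakian results above start from a transverse field. We show that topology can force every nonzero CR vector field to be transverse.

### New results

For a $\mathbb Q\pi$-module $A$, let
$$c^k_A:H^k(\pi;A)\to H^k(M;A)$$
be the map induced by the classifying map of the universal cover. Define the homotopy invariant
$$h(M)=\max\{k: c^k_A\neq0\text{ for some }A\}.$$
We use the same notation for other connected manifolds.

We have $h(M)=0$ exactly when $\pi$ is finite. Indeed, $c^1_A$ is always an isomorphism, and $\mathbb Q$ is a projective $\mathbb Q\pi$-module exactly when $\pi$ is finite. At the other extreme, $M$ is *rationally essential* if $c^{2n+1}_{\mathbb Q}\ne0$. This holds if $M$ is aspherical, or has a map of nonzero degree to a closed oriented aspherical manifold.

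**Theorem A.** *Assume one of the following.*

1. *$n\ge2$, and either $c^k_{\mathbb Q}\neq0$ for some $k\ge n+2$, or $h(M)>\max(n+1,2n-2)$. This includes every rationally essential $M$ of dimension at least five.*
2. *$M$ is normal, and either $c^k_{\mathbb Q}\ne0$ for some $k\ge n+1$, or $h(M)>2n-2$.*
3. *$n=1$, $M$ is embeddable, and $M$ is orientation-preservingly diffeomorphic to a normal CR 3-manifold with infinite fundamental group.*

*Then every nonzero CR vector field on $M$ is transverse. More precisely, either $\mathrm{Aut}(M)$ is finite, or $M$ is normal and $\mathrm{Aut}(M)$ is a finite extension of a transversely acting circle.*

In (3) both manifolds carry their contact orientations. Belgun's theorem is the case $n=1$ of (2), and our proof does not use it. Part (1) assumes nothing about the CR structure beyond strict pseudoconvexity.

The quantitative result behind Theorem A is the following.

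**Theorem B.** *Let a torus $T$ of rank $r\ge1$ act effectively on $M$ by CR automorphisms.*

1. *If $\mathrm{Lie}(T)$ contains a transverse field and $r\ge2$, then*
$$h(M)\le 2(n+1-r),\qquad c^k_{\mathbb Q}=0\ \text{ for }k\ge n+1.$$
2. *If $\mathrm{Lie}(T)$ contains no transverse field and $n\ge2$, then*
$$h(M)\le\max\bigl(n+1,\,2(n-r)\bigr),\qquad c^k_{\mathbb Q}=0\ \text{ for }k\ge n+2.$$

Both bounds on $h(M)$ are attained for all the stated $n$ and $r$ with $r\le n+1$. None of the thresholds in Theorem A can be lowered when $n\geq 2$ (Section 6).

Theorem B rests on a result about singularities. A torus action on a complex germ is *good* if some circle in the torus acts on the Zariski tangent space with only positive weights.

**Theorem C.** *Let a torus $T$ of rank $r\ge1$ act effectively and holomorphically on a normal germ $(V,0)$ of dimension $N\ge2$ that is smooth away from $0$. Let $L$ be its link. Suppose that $r\ge2$ or that the action is not good. Then:*

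*(a) $H^k(\pi_1L;\mathbb Q)\to H^k(L;\mathbb Q)$ vanishes for $k\ge N$;*

*(b) $h(L)\le2(N-r)$, and $h(L)\le 2(N-r-1)$ if the action is not good.*

The main idea is Lemma 2. Under these hypotheses, the torus moves holomorphic discs off the singular point, and this makes all local monodromies at the singularity finite.

## 2. Preliminaries

We use Schoen's theorem, Hironaka's resolution of singularities and of meromorphic maps (equivariantly when needed), and the following two published results.

**Fillings.** $M$ is embeddable if $n\ge2$ [BdM] or if $M$ is normal [MY]. An embeddable $M$ bounds a compact connected normal Stein domain $W$ of dimension $n+1$, whose singular set is finite and lies in the interior [HL]. Smooth CR functions extend to $W$. A CR torus action extends to an action on $W$ that is holomorphic in the interior and smooth up to the boundary; see [LY, OV]. There is a strictly plurisubharmonic function $\rho:W\to(-\infty,0]$ with $M=\rho^{-1}(0)$ as a regular level. By averaging, we take $\rho$ invariant.

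**The Goresky–MacPherson theorem** ([GM]; see also [PP, §2]). Let $V$ be a small conical representative of a normal isolated singularity of dimension $N$. Let $\widetilde V\to V$ be a resolution in which the preimage of $0$ is a normal crossing divisor. Then $H^k(\widetilde V;\mathbb Q)\to H^k(V\setminus0;\mathbb Q)$ is zero for $k\ge N$.

We also need a covering lemma, in the spirit of Gromov's vanishing theorem [Gr]. Let $\Gamma$ be a discrete group and $\widetilde X\to X$ a principal $\Gamma$-bundle over a manifold. It defines maps $c_A^k:H^k(\Gamma;A)\to H^k(X;A)$. Call an open subset of $X$ *small* if each of its components has finite holonomy group.

Let $\mathcal U=\{U_i\}$ be an ordered, locally finite open cover of $X$. Let $\mathcal N(\mathcal U)$ be the $\Delta$-complex with one $j$-simplex for each component of each intersection $U_{i_0}\cap\dots\cap U_{i_j}$, where $i_0<\dots<i_j$. A partition of unity gives a map $\nu:X\to\mathcal N(\mathcal U)$.

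**Lemma 1.** *Suppose that all members of $\mathcal U$ are small.*

*(i) If $\mathcal U$ has multiplicity at most $d+1$, then $c_A^k=0$ for all $k>d$ and all $\mathbb Q\Gamma$-modules $A$.*

*(ii) The image of $c^k_{\mathbb Q}$ lies in $\nu^*H^k(\mathcal N(\mathcal U);\mathbb Q)$.*

*Proof.* Let $K$ be the corresponding complex for the pulled-back cover of $\widetilde X$. Then $\Gamma$ acts on $K$ with finite stabilizers, $K/\Gamma=\mathcal N(\mathcal U)$, and $\nu$ lifts to an equivariant map $\widetilde X\to K$.

The rational simplicial and singular chain complexes of $K$ consist of projective $\mathbb Q\Gamma$-modules. They are therefore equivariantly homotopy equivalent, and they admit augmentation-preserving chain maps to a projective resolution of $\mathbb Q$. Such a chain map from the singular complex of $\widetilde X$ is unique up to homotopy and induces $c_A^*$. Hence $c_A^k$ factors through
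$$H^k\bigl(\mathrm{Hom}_\Gamma(C_*(K;\mathbb Q),A)\bigr).$$
This group vanishes for $k>\dim K$, and equals $H^k(K/\Gamma;\mathbb Q)$ when $A=\mathbb Q$. ∎

## 3. Proof of Theorem C

By Cartan's linearization, there is a minimal embedding $(V,0)\subset(\mathbb C^m,0)$ in which $T$ acts diagonally, with weights $w_1,\dots,w_m$. By minimality, no coordinate vanishes identically on the irreducible germ $V$. The complexification $G$ of $T$ is an $r$-dimensional subtorus of $(\mathbb C^*)^m$.

Represent $V$ by a closed analytic subset of a small open ball $B$ centred at $0$. Then $V^\circ=V\setminus0$ is smooth, $T$-invariant and homotopy equivalent to $L$. Put $\Gamma=\pi_1(V^\circ)$.

The hypothesis of Theorem C provides a nonzero cocharacter $\lambda_0$ of $T$ for which the integers $\langle w_i,\lambda_0\rangle$ are neither all positive nor all negative. If $r\ge2$, take $\lambda_0$ orthogonal to $w_1$. If the action is not good, take any nonzero $\lambda_0$.

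### 3.1 Local monodromy is finite

A *generic arc* is a holomorphic germ $\gamma:(\mathbb C,0)\to(V,0)$ with no coordinate identically zero. Such arcs exist by the curve selection lemma.

**Lemma 2.** *The loop obtained by restricting a generic arc to a small circle has finite order in $\Gamma$. So does every loop contained in a $T$-orbit in $V^\circ$.*

*Proof.* After rescaling the parameter, write $\gamma_i(s)=s^{a_i}u_i(s)$, where $a_i\ge1$ and $u_i$ is holomorphic and nowhere zero near the closed unit disc. Use $\gamma(1)$ as base point, and let $g$ be the class of $\gamma|_{S^1}$.

For a cocharacter $\lambda$, put $b_i=\langle w_i,\lambda\rangle$, and let $\ell_\lambda$ be the class of $t\mapsto\lambda(t)\gamma(1)$. The map $(t,s)\mapsto\lambda(t)\gamma(s)$ from $S^1\times S^1$ to $V^\circ$ shows that $g$ and $\ell_\lambda$ commute.

Suppose some $b_i>0$. Choose positive integers $p,q$ with
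$$p/q=\min\{a_i/b_i:b_i>0\},$$
and consider
$$\delta(s)=\lambda(s^{-p})\gamma(s^q)=\bigl(s^{qa_i-pb_i}u_i(s^q)\bigr)_i .$$
All exponents are nonnegative and at least one is zero. So $\delta$ is holomorphic near the closed unit disc and avoids $0$. Its boundary values lie in $V$, by $T$-invariance. The whole disc therefore lies in $B$, by the maximum principle, and in $V$, by the identity theorem. Consequently
$$g^q=\ell_\lambda^{\,p}. \tag{1}$$

Now take $\lambda=\pm\lambda_0$, with the sign chosen so that some $b_i>0$. There are two cases.

- If some $b_j<0$, apply (1) also to $-\lambda$. This gives $g^{q'}=\ell_\lambda^{-p'}$ with $p',q'>0$, so $g^{qp'+q'p}=1$.
- Otherwise all $b_j\ge0$ and some $b_j=0$. By the same reasoning as for $\delta$, the map $s\mapsto\lambda(s)\gamma(1)$ is a disc in $V^\circ$. Thus $\ell_\lambda=1$, and $g^q=1$.

So $g$ has finite order. For any nonzero cocharacter $\lambda$, relation (1) applies to $\lambda$ or to $-\lambda$. Hence $\ell_\lambda$ has finite order. Since $V^\circ$ is connected, this holds at every base point. Finally, every loop in an orbit has a power that comes from $\pi_1(T)$. ∎

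### 3.2 Proof of (a)

Take a resolution $\widetilde V\to V$ in which the preimage $E$ of $0$ is a simple normal crossing divisor and $\widetilde V\setminus E=V^\circ$. A disc transverse to $E$ at a general point of any component maps to a generic arc. By Lemma 2, all meridians of $E$ have finite order in $\Gamma$.

If $\mathbb D$ is a coordinate polydisc adapted to $E$, then $\pi_1(\mathbb D\setminus E)$ is abelian and generated by finitely many meridians. So $\mathbb D\setminus E$ is small.

Choose a locally finite open cover $\widetilde{\mathcal U}$ of $\widetilde V$ refining the cover by such polydiscs, and let $\mathcal U$ be its restriction to $V^\circ$. Removing $E$ does not disconnect a connected open set, so $\mathcal N(\mathcal U)=\mathcal N(\widetilde{\mathcal U})$. If we use a partition of unity on $\widetilde V$, the map $\nu:V^\circ\to\mathcal N(\mathcal U)$ extends to $\widetilde V$.

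By Lemma 1(ii), every class in the image of $H^k(\Gamma;\mathbb Q)\to H^k(V^\circ;\mathbb Q)$ extends to $\widetilde V$. For $k\ge N$ it is zero, by the Goresky–MacPherson theorem. ∎

### 3.3 Proof of (b)

We construct a quotient $Y$ of dimension $N-r$ and pull back a cover of its central fibre. Steps 1 and 2 are an elementary case of the Kempf–Ness construction and of Heinzner's complexification [He]. The space $Y$ is modelled on the base in the Altmann–Hausen description of affine torus actions [AH].

**Step 1: enlarging $V$ to a $G$-invariant space.** Let $P_1,\dots,P_e$ be nonconstant monomials generating the monoid of $G$-invariant monomials, and let $P=(P_1,\dots,P_e):\mathbb C^m\to\mathbb C^e$. We allow $e=0$. If the action is not good, Gordan's theorem of the alternative gives a nontrivial relation $\sum\beta_iw_i=0$ with $\beta_i\in\mathbb Z_{\geq0}$. In that case $e\ge1$.

Every weight component of a germ vanishing on $V$ also vanishes on $V$, as one sees by averaging over $T$. By Krull's intersection theorem, the ideal of $V$ is therefore generated by finitely many weight vectors $f_j$.

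By Dickson's lemma, the monomials of a given weight are products of invariant monomials with finitely many fixed monomials $z^\alpha$ of that weight. Choose one expression $z^\alpha P^\kappa$ for each monomial of $f_j$. This gives
$$f_j(z)=\sum_\alpha z^\alpha f_{j\alpha}(P(z)), \tag{2}$$
where the sum is finite. The series $f_{j\alpha}$ converge near $0$, by the Cauchy estimates for $f_j$ and the bound $\deg(z^\alpha P^\kappa)\le C(1+|\kappa|)$.

Let $B'\subset\mathbb C^e$ be a ball about $0$ on which they all converge. Shrink $B$, to radius $\varepsilon$ say, so that $P(B)\subset B'$ and the $f_j$ define $V$ in $B$.

We claim that, after shrinking $B'$ with $B$ now fixed, every $G$-orbit in $\Omega=P^{-1}(B')$ meets $B$. Consider the compact set
$$\Sigma=\Bigl\{z:|z|=\varepsilon,\ \sum|z_i|^2w_i=0\Bigr\}.$$
At a point of $\Sigma$, the weights of the nonzero coordinates satisfy a positive real relation, hence a positive integral one. So $P$ has no zero on $\Sigma$. Shrink $B'$ so that it misses $P(\Sigma)$.

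Given $z\in\Omega$, let $z'$ have minimal norm in $\overline{Gz}$. Then $\sum|z_i'|^2w_i=0$ and $P(z')=P(z)$. If $|z'|\ge\varepsilon$, the point $\varepsilon z'/|z'|$ would lie in $\Sigma$, and its image under $P$ would lie in $B'$. So $|z'|<\varepsilon$, which proves the claim.

The functions (2) are defined on all of $\Omega$. Their zero set $\widehat V\subset\Omega$ is closed and $G$-invariant, and it agrees with $V$ near $0$. By the claim, $\widehat V\setminus0$ is smooth of dimension $N$.

**Step 2: extending the universal cover.** For $z\in\widehat V$, the set
$$\{\xi\in\mathrm{Lie}(T):\exp(i\xi)z\in B\}$$
is nonempty. It is convex, because $|\exp(i\xi)z|^2$ is convex in $\xi$, and the condition is open in $z$. A partition of unity, followed by averaging over $T$, gives a continuous $T$-invariant choice $\xi(z)$ in this set that vanishes near $0$.

The map $R(z)=\exp(i\xi(z))z$ from $\widehat V\setminus0$ to $V^\circ$ is $T$-equivariant and is the identity near $0$. Pull back the universal cover of $V^\circ$ by $R$. We obtain a principal $\Gamma$-bundle on $\widehat V\setminus0$ that agrees with the original one near $0$. By Lemma 2, loops in $T$-orbits and small loops on generic arcs have holonomy of finite order.

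**Step 3: the quotient.** Choose a subtorus $Q$ with $(\mathbb C^*)^m=G\times Q$. Then
$$\widehat V\cap(\mathbb C^*)^m=G\times Y^\circ,\qquad Y^\circ=\widehat V\cap Q,$$
and $Y^\circ$ is smooth of dimension $N-r$.

Compactify $Q$ to $\overline Q=(\mathbb P^1)^{m-r}$, and embed $Y^\circ$ in $Q\times B'$ by $y\mapsto(y,P(y))$. The image is defined by the equations
$$v=P(y),\qquad \sum_\alpha y^\alpha f_{j\alpha}(v)=0 .$$
They are Laurent polynomial in $y\in Q$ and holomorphic in $v\in B'$. So the closure $\overline Y$ of $Y^\circ$ in $\overline Q\times B'$ is analytic, and so is $\overline Y\setminus Y^\circ$.

Take a resolution $Y\to\overline Y$ that is an isomorphism over $Y^\circ$ and for which $D=Y\setminus Y^\circ$ is a simple normal crossing divisor. The induced map $\overline P:Y\to B'$ is proper, so $Y_0=\overline P^{-1}(0)$ is a compact analytic set.

Put $d=2\dim_{\mathbb C}Y_0$. Always $d\le2(N-r)$. If the action is not good, then $e\geq1$ and $P_1$ has no zero on $Y^\circ$. In that case $Y_0\subset D$, so $d\le2(N-r-1)$. It remains to prove that $h(L)\le d$.

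**Step 4: meridians of $D$ have holonomy of finite order.** Let $y(s)$ be a holomorphic disc in $Y$ meeting $D$ only at $s=0$. Regard $y(s)$, for $s\neq0$, as a point of $(\mathbb C^*)^m$. Its coordinates are meromorphic at $0$. Let $a\in\mathbb Z^m$ be the vector of their orders.

Since $P(y(s))$ is bounded, $\langle\beta,a\rangle\ge0$ for every $\beta$ in the rational cone
$$\Bigl\{\beta\in\mathbb R^m_{\ge0}:\sum\beta_iw_i=0\Bigr\}.$$
By Farkas' lemma over $\mathbb Q$, there are an integer $l\ge1$ and a cocharacter $\lambda$ such that $la_i+\langle w_i,\lambda\rangle\ge0$ for all $i$. Therefore
$$\gamma(s)=\lambda(s)\,y(s^l)$$
extends holomorphically across $s=0$. We have $P(\gamma(0))=\overline P(y(0))\in B'$. So $\gamma(0)\in\Omega$, and hence $\gamma(0)\in\widehat V$.

If $\gamma(0)\ne0$, a small loop on $\gamma$ has trivial holonomy. If $\gamma(0)=0$, then $\gamma$ is a generic arc, and the holonomy has finite order by Step 2. This loop is the product of two commuting loops: an orbit loop and the $l$-th power of the loop on $y$. So the loop on $y$ has holonomy of finite order.

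It follows that $G\times(\mathbb D\setminus D)$ is small for every coordinate polydisc $\mathbb D\subset Y$ adapted to $D$. Indeed, its fundamental group is abelian and is generated by finitely many orbit loops and meridians.

**Step 5: conclusion.** Let $V'\subset V\cap\Omega$ be a smaller conical representative on which $R$ is the identity, and put $V^*=V'\cap(\mathbb C^*)^m$. The projection $V^*\to Y^\circ$ is given by Laurent monomials, and $P$ is holomorphic on $V'$. So the projection defines a meromorphic map from $V'$ to $\overline Y$, and hence to $Y$.

Resolve this map. We obtain a manifold $U$, a proper modification $f:U\to V'$ that is an isomorphism over $V^*$, and a holomorphic map $q:U\to Y$ extending the projection. Since $\overline P\circ q=P\circ f$, we have $q(f^{-1}(0))\subset Y_0$.

The compact set $Y_0$ has covering dimension $d$. So it can be covered by finitely many open sets $O_i\subset Y$, with multiplicity at most $d+1$, each contained in an adapted polydisc $\mathbb D_i$.

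Each set $q^{-1}(O_i)\setminus f^{-1}(0)$ is small for the bundle pulled back by $f$. To see this, note that its loops can be pushed off the nowhere dense analytic set $U\setminus f^{-1}(V^*)$. They are then mapped by $f$ into $G\times(\mathbb D_i\setminus D)$, which is small by Step 4.

Let $\tau>0$ be a small regular value of $|f|^2$. By properness, the closed oriented manifold $L'=\{|f|^2=\tau\}$ is covered by the sets $q^{-1}(O_i)$. By Lemma 1(i), the map $H^k(\Gamma;A)\to H^k(L';A)$ vanishes for $k>d$.

The map $f$ from $L'$ to the link $L=V\cap\{|z|^2=\tau\}$ has degree one. By Poincaré duality, it is injective on cohomology with any local coefficients. Thus $H^k(\Gamma;A)\to H^k(L;A)$ vanishes for $k>d$. ∎

## 4. Proof of Theorem B

### 4.1 Transversality and the filling

The next lemma is close to results on transverse actions in [LY, OV]. We prove the form we need.

Let $M$ be embeddable, with filling $W$, and let a circle act nontrivially with generator $X$. Let $\Phi_s$ be the local flow of $JX$, where $J$ is the complex structure of $W$. It is the local action of $e^{-s}\in\mathbb C^*$. We will use the following observation.

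$(*)$ *If a nonempty open set converges uniformly to an interior fixed point $o$ under $\Phi_s$ as $s\to+\infty$, then all weights at $o$ are positive.*

Indeed, for large $s$ the image of this set is an open subset of a minimal linearizing chart, and its forward trajectories remain in the chart. It contains a point with all coordinates nonzero, and that point tends to $0$.

**Lemma 3.** *(i) If there is an interior fixed point with only positive weights, then $X$ is transverse on $M$.*

*(ii) If $X$ is transverse, there is exactly one fixed point $o\in W$. After possibly inverting the action, its weights are all positive. Moreover, $M$ is diffeomorphic to the link of $(W,o)$.*

*Proof.* Put $\mu=-d\rho(JX)$. On $M$, the form $\eta=-d\rho\circ J$ is an invariant contact form and $\eta(X)=\mu$. Since $\rho$ is invariant and plurisubharmonic, $s\mapsto\rho(\Phi_sx)$ is convex. Its derivative is $-\mu$.

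Let $\mathcal E$ be the set of interior points whose forward trajectories exist for all time and remain in a compact subset of the interior. A bounded convex function on $[0,\infty)$ is nonincreasing. So the trajectory of $x\in\mathcal E$ stays in the compact set $\{\rho\le\rho(x)\}$. By continuity of the flow, $\mathcal E$ is closed in the interior.

Embed the interior of $W$ properly in an affine space. For $x\in\mathcal E$, the orbit map $t\mapsto t\cdot x$ is bounded and holomorphic on the punctured unit disc, so it extends across $0$. Its value $x_\infty$ at $0$ is a fixed point. It equals the mean of the circle orbit of $x$, so it depends continuously on $x\in\mathcal E$. By the Schwarz lemma, $\Phi_sx\to x_\infty$ uniformly on compact subsets of $\mathcal E$.

(i) Let $o$ be the given fixed point. The set $\{x\in\mathcal E:x_\infty=o\}$ is closed in the interior. It is also open and nonempty, because $o$ is attracting. So it is the whole interior. Therefore $\mu\ge0$, and $o$ is the only interior fixed point.

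Suppose $\mu(x)=0$ for some $x\in M$. Then $x$ is a minimum of $\mu|_M$, so $\iota_Xd\eta=-d\mu=0$ on $T_xM$. Together with $\eta(X)=0$, this gives $X(x)=0$. An invariant collar of $M$ then contains an arc of interior fixed points, a contradiction.

(ii) Invert the action if necessary so that $\mu>0$ on $M$. Then $JX$ points inward, and $\mathcal E$ is the whole interior. The fixed set is a compact analytic subset of a Stein space, so it is finite. Thus $x\mapsto x_\infty$ is constant, with value $o$ say, and $o$ is the only fixed point. Its weights are positive by $(*)$.

In a linearizing chart, $JX$ points strictly inward along a small link $L$ of $o$. So every trajectory starting on $M$ crosses $L$ exactly once. This defines an injective local diffeomorphism $M\to L$. It is onto because $M$ is compact and $L$ is connected. ∎

### 4.2 Proof of part (1)

Transversality is an open condition on $\mathrm{Lie}(T)$, so $T$ contains a transverse circle. By Lemma 3(ii), this circle has a unique fixed point $o$, which must then be fixed by $T$. The action of $T$ on $(W,o)$ is effective by the identity theorem, and the link of $(W,o)$ is diffeomorphic to $M$. Apply Theorem C with $N=n+1$. ∎

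### 4.3 Proof of part (2)

We use a cobordism from $M$ to the links of the singular points of $W$, as in [PP].

The connected group $T$ fixes each singular point $o$ and acts effectively on its germ. By Lemma 3(i), none of these actions is good. So Theorem C applies to each link $L_o$, with $N=n+1$.

Let $W^\circ$ be the smooth locus of $W$. At each singular point $o$, choose a local embedding $z_o$ centred at $o$ with $|z_o|<1$, and a cutoff function $\chi_o\geq0$ equal to $1$ near $o$. For small $\epsilon>0$, the function
$$\psi=\rho+\epsilon\sum_o\chi_o\log|z_o|^2:\ W^\circ\to(-\infty,0]$$
is proper and strictly plurisubharmonic, and equals $\rho$ near $M$. Perturb it to a Morse function with the same properties. Its critical points have index at most $n+1$.

The critical points of $-\psi$ then have index at least $n+1\ge3$. So the inclusion $M\subset W^\circ$ induces an isomorphism of fundamental groups. Given $u\in H^k(\pi;A)$, let $\bar u\in H^k(W^\circ;A)$ be its pullback. It restricts to $c_A^k(u)$ on $M$.

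Assume $k\ge n+2$, and assume either $k>2(n-r)$ or $A=\mathbb Q$. The restriction of $\bar u$ to a punctured conical neighbourhood of $o$ comes from $H^k(\pi_1L_o;A)$. It therefore vanishes, by Theorem C.

For a sufficiently negative regular value $t$, the set $W_t=\{\psi\le t\}$ lies in the disjoint union of these neighbourhoods. (It is empty if $W$ is smooth.) So $\bar u$ vanishes on $W_t$. But $W^\circ$ is obtained from $W_t$ by attaching handles of index at most $n+1$, so $H^k(W^\circ,W_t;A)=0$. Hence $\bar u=0$, and $c_A^k(u)=0$. ∎

## 5. Proof of Theorem A

In every case $\pi$ is infinite, so $\mathrm{Aut}(M)$ is compact by Schoen's theorem. Assume it is infinite, and let $T$ be a maximal torus, of rank $r\ge1$.

**Case (2).** Average a transverse field over the identity component of $\mathrm{Aut}(M)$. This group preserves the coorientation of the contact distribution, so the result is still transverse. It is central, so it lies in $\mathrm{Lie}(T)$.

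If $r\ge2$, Theorem B(1) gives $h(M)\le2n-2$ and $c_{\mathbb Q}^k=0$ for $k\ge n+1$, contrary to the hypothesis. So $r=1$. A compact connected Lie group of rank one with a centre of positive dimension is a circle.

**Case (1).** If $\mathrm{Lie}(T)$ contained no transverse field, Theorem B(2) would contradict the hypothesis. So $M$ is normal, and case (2) applies.

**Case (3).** By case (2), it suffices to show that a circle in $T$, with generator $X$, is transverse.

For an effective circle action without fixed points on a closed oriented 3-manifold, with generator $X$ of period $2\pi$, put
$$I(X)=\int\alpha\wedge d\alpha,$$
where $\alpha$ is any invariant 1-form with $\alpha(X)=1$. This number is independent of $\alpha$ and is a universal nonzero multiple of the Euler number of the Seifert fibration. For a transverse CR action we may take $\alpha$ to be a contact form, so $I(X)>0$.

The hypothesis therefore gives the oriented manifold $M$ a Seifert fibration with $I>0$. As $\pi$ is infinite, $M$ has $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}_2$ geometry and is aspherical. Our circle action thus has no fixed points on $M$ [CR]. Any two Seifert fibrations of $M$ are related by a homeomorphism homotopic to the identity [Sc, §3]. Consequently $I(X)>0$.

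Let $\widetilde W\to W$ be an equivariant resolution of the filling. The fixed set in $\widetilde W$ consists of finitely many points and compact curves, all in the interior.

Suppose it consists only of isolated points whose two weights $a_j,b_j$ have opposite signs. Choose an invariant $\alpha$ with $\alpha(X)=1$ on the complement of the fixed set. Then $\iota_Xd\alpha=0$, so $d\alpha\wedge d\alpha=0$. Stokes' theorem, applied outside small invariant balls around the fixed points, gives
$$I(X)=\sum_j\frac{4\pi^2}{a_jb_j}\le0 .$$
This is a contradiction, also when the sum is empty.

So some fixed component $F$ has all its normal weights of one sign. After possibly inverting the action, a nonempty open set flows uniformly to $F$. Since the interior of $W$ is Stein, $F$ maps to a single fixed point $o\in W$. By $(*)$, all weights at $o$ are positive. By Lemma 3(i), $X$ is transverse. ∎

## 6. Sharpness

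**Example 1.** Let $2\le r\le n+1$. Let $S$ be an abelian variety of dimension $g=n+1-r$, and let $\mathcal L\to S$ be a negatively curved Hermitian line bundle. The unit sphere bundle $M$ of $\mathcal L^{\oplus r}$ is strictly pseudoconvex of dimension $2n+1$. The diagonal torus $T^r$ acts on it, and the scalar circle is transverse.

Here $\pi=\mathbb Z^{2g}$. For $A=\mathbb Q\pi$, the map $c_A^{2g}$ is the pullback
$$H_c^{2g}(\mathbb R^{2g};\mathbb Q)\to H_c^{2g}(\mathbb R^{2g}\times S^{2r-1};\mathbb Q),$$
which is nonzero. So $h(M)=2(n+1-r)$, and the bound in Theorem B(1) is attained.

The subtorus of determinant one has rank $r'=r-1$. All its fields are tangent to the contact distribution at the points where the $r$ components have equal norm. Since $h(M)=2(n-r')$, the term $2(n-r)$ in Theorem B(2) is attained as well.

Finally, take $r=2$ and $n\ge2$. By the Gysin sequence, the kernel of $H^n(S;\mathbb Q)\to H^n(M;\mathbb Q)$ has dimension at most $b_{n-4}(S)$. Since $b_{n-4}(S)<b_{n-2}(S)=b_n(S)$, we get $c^n_{\mathbb Q}\ne0$. Also $h(M)=2n-2$. So neither threshold in Theorem A(2) can be lowered.

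**Example 2.** The strictly pseudoconvex hypersurface
$$M=\Bigl\{z\in(\mathbb C^*)^{n+1}:\sum_j(\log|z_j|)^2=1\Bigr\}\cong T^{n+1}\times S^n$$
is invariant under $T^{n+1}$. The contact form, evaluated on $\sum a_j\partial_{\theta_j}$, is proportional to $\sum a_j\log|z_j|$, which vanishes somewhere on $M$. So no subtorus contains a transverse field.

For $n\ge2$ we have $c_{\mathbb Q}^{n+1}\ne0$ and $h(M)=n+1$. Together with Example 1, this shows that the bound on $h(M)$ in Theorem B(2) is attained for every $1\le r\le n+1$, and that neither threshold in Theorem A(1) can be lowered.

For $n=1$ the example is an embeddable CR structure on the aspherical manifold $T^3$ with a two-dimensional torus of automorphisms. So the restriction $n\ge2$ in Theorem A(1) is necessary.
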